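\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\Id}{\mathrm I}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
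\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Short proofs for uniform coarse ellipticity]
{Uniform coarse ellipticity and $A_2$ weights:\\
short proofs of incomparability\\ and boundary comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J70, 35B65, 31B25, 42B25}
\keywords{Coarse ellipticity, Muckenhoupt weights, NTA domains,
boundary Harnack inequality}

\begin{abstract}
Nystr\"om has shown that neither of two conditions on a symmetric
divergence form operator, uniform coarse ellipticity and $A_2$ weighted
ellipticity, implies the other. We give a short elementary proof. Our
weight outside $A_2$ is a step function determined by a sparse set of
ternary digits. Its distribution is explicit, and its effective energy on
a simplex is estimated by tiling the simplex with cubes. No fractal
measures or tube estimates are needed, and a single weight serves for all
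admissible parameters. We also shorten the proofs of Nystr\"om's boundary
theorems. Starting from the same interior estimates, we obtain the boundary
Harnack inequality in NTA domains from one doubling argument, without a
Carleson estimate or an almost-positivity lemma.
\end{abstract}

\maketitle

\section{Introduction and main results}

Consider the equation
\begin{equation}\label{eq:equation}
 -\operatorname{div}(a\nabla u)=0
\end{equation}
for a symmetric matrix field $a$ whose eigenvalues need not be bounded, or
bounded away from zero. A scale invariant regularity theory is classical
when $a$ is comparable to a Muckenhoupt $A_2$ weight \cite{FKS,FJK}.
Nystr\"om \cite{N} recently obtained such a theory under another
hypothesis, namely that the coarse ellipticity ratio of Armstrong, Avelin,
Kuusi and Turpeinen \cite{AAKT} is bounded over all cubes. His main theorem
on the coefficients \cite[Theorem~1.4]{N} says that the two hypotheses are
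incomparable.

Our principal aim is a simpler proof of that theorem. The proof, in
Section~\ref{sec:classes}, uses only the definitions and gives a somewhat
stronger statement. Independently of it, we give shorter proofs of the two
boundary theorems of \cite{N}. For these we take as given the interior
estimates of \cite{AAKT}, exactly as \cite{N} does. No result of \cite{N}
is used.

\subsection{The two conditions on the coefficients}

Let $n\geq3$. Cubes have sides parallel to the axes, $\rho Q$ is the
concentric dilate of $Q$, and $Q_R(x)=x+(-R,R)^n$. We write $|A|$ for the
operator norm of a matrix $A$. The field $a$ is measurable, symmetric and
almost everywhere positive definite on $\R^n$, and
\begin{equation}\label{eq:basic}
 \tr a,\ \tr a^{-1}\in L^1_\loc(\R^n).
\end{equation}
A tuple $(p,q,s,t)$ is \emph{admissible} if
\begin{equation}\label{eq:admissible}
 1<p,q<\infty,\quad s,t>0,\quad
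 \theta:=1-s-t-\frac{n-1}2\Bigl(\frac1p+\frac1q\Bigr)>0.
\end{equation}
It assigns to every cube $Q$ two coarse constants,
$\Lambda(Q)=\Lambda_{s,1,p}(Q)$ and $\lambda(Q)=\lambda_{t,1,q}(Q)$, which
are defined in Subsection~\ref{sec:coarse}. \emph{Uniform coarse
ellipticity} is the existence of $K<\infty$ with
\begin{equation}\tag{UC}\label{eq:UC}
 \lambda(Q)>0,\quad \Lambda(Q)<\infty,\quad \Lambda(Q)\leq K\lambda(Q)
 \qquad\text{for all cubes }Q.
\end{equation}
We put $\mathbf d=(n,p,q,s,t,K)$. A weight $\rho$ is in $A_2$ if
$\sup_Q\fint_Q\rho\,\fint_Q\rho^{-1}<\infty$. The field $a$ is \emph{$A_2$
weighted elliptic} if $c\rho\,\Id\leq a\leq C\rho\,\Id$ almost everywhere,
for some $\rho\in A_2$ and constants $c,C>0$. For $a=w\Id$ this is
equivalent to $w\in A_2$.

\subsection{Solutions and boundary values}

Write $\cE(f)=\int_{\R^n}a\nabla f\cdot\nabla f$. For each ball $B$,
Cauchy--Schwarz gives $\|\nabla f\|_{L^1(B)}^2\leq\cE(f)\int_B|a^{-1}|$.
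Hence the functions $f\in L^2(\R^n)\cap W^{1,1}_\loc(\R^n)$ of finite
energy form a Hilbert space with norm $(\|f\|_{L^2}^2+\cE(f))^{1/2}$. For
$D$ open, let $\cF_0(D)$ be the closure of $C_0^\infty(D)$ in this space,
and let $\cF=\cF_0(\R^n)$. A function is in $\cF_\loc(D)$ if on each open
$V\Subset D$ it coincides with some member of $\cF$.

We call $u\in\cF_\loc(D)$ a \emph{subsolution} of \eqref{eq:equation} in
$D$ if $\int a\nabla u\cdot\nabla\phi\leq0$ whenever
$0\leq\phi\in C_0^\infty(D)$. It is a \emph{supersolution} if $-u$ is a
subsolution, and a \emph{solution} if it is both. For open sets $\Om$ and
$W$, a function $u$ on $\Om\cap W$ has \emph{zero local energy boundary
values} on $\partial\Om\cap W$ if $\zeta u$, extended by zero, lies in
$\cF_0(\Om)$ for all $\zeta\in C_0^\infty(W)$. These are the notions of
\cite{N}.

\subsection{The domains}

For a domain $\Om$ and $x\in\overline\Om$, write
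\[
 D_r(x)=\Om\cap B(x,r),\quad \Delta_r(x)=\partial\Om\cap B(x,r),\quad
 \delta(x)=\dist(x,\partial\Om).
\]

\begin{defn}
Let $0<\kappa\leq1/4$, $M\geq1$ and $R_0>0$. The domain $\Om$ is \emph{NTA
with data $(\kappa,M,R_0)$} if it has two properties.
\begin{enumerate}
\item For $z\in\partial\Om$ and $0<r<R_0$, each of $D_r(z)$ and
$B(z,r)\setminus\Om$ contains a ball of radius $\kappa r$. The center of
the first ball is denoted by $A_r(z)$.
\item Points $x,y\in\Om$ with $|x-y|<R_0$ are joined by an arc length
parametrized curve $\gamma\colon[0,\ell]\to\Om$ with $\ell\leq M|x-y|$ and
$M\delta(\gamma(\tau))\geq\min\{\tau,\ell-\tau\}$.
\end{enumerate}
\end{defn}

\subsection{Main results}

The first theorem compares the two coefficient classes.

\begin{thm}\label{thm:classes}
Let $n\geq3$.
\begin{enumerate}
\item There is a weight $w\geq1$, depending only on $n$, with
$w,w^{-1}\in L^1_\loc(\R^n)$, such that $a=w\Id$ satisfies \eqref{eq:UC}
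for every admissible tuple, with $K=K(n,s)$, and is not $A_2$ weighted
elliptic.
\item The weight $w_0(x)=|x|^2/|x-e_1|^2$ is in $A_2$. For $a=w_0\Id$,
$Q=(-1,2)^n$ and any admissible tuple, at least one of the series defining
$\Lambda(Q)$ and $\lambda(Q)$ diverges.
\end{enumerate}
Thus the $A_2$ weighted elliptic class neither contains nor is contained in
the class given by \eqref{eq:basic} and \eqref{eq:UC}, whether one fixes an
admissible tuple or takes the union over all of them.
\end{thm}

\begin{rem}
This contains \cite[Theorem~1.4]{N}, where the weight in (i) depends on
$s$. If such dependence is allowed, our proof gives a bound $K$ depending
on $n$ alone; see Remark~\ref{rem:uniform}.
\end{rem}

The next two theorems are \cite[Theorems~1.6 and~1.8]{N}. In both we assume
\eqref{eq:basic}, \eqref{eq:admissible} and \eqref{eq:UC}, and $\Om$ is a
bounded NTA domain with data $(\kappa,M,R_0)$.

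\begin{thm}\label{thm:dirichlet}
Solutions are locally H\"older continuous. Each $f\in C(\partial\Om)$ is
the boundary value of exactly one solution $H_\Om f\in C(\overline\Om)$.
The map $H_\Om$ is linear and positive, fixes constants, and does not
increase the supremum norm. For $x\in\Om$, a unique probability measure
$\omega^x$ on $\partial\Om$ satisfies $H_\Om f(x)=\int f\,d\omega^x$ for
all $f$. Moreover, there is $\beta=\beta(\mathbf d,\kappa)>0$ such that the
following hold for $z\in\partial\Om$ and $0<\rho\leq R<R_0$.
\begin{enumerate}
\item A solution $u\geq0$ in $\Om\cap Q_R(z)$ with zero local energy
boundary values on $\partial\Om\cap Q_R(z)$ satisfies
$\sup_{\Om\cap Q_\rho(z)}u\leq(2\rho/R)^\beta\sup_{\Om\cap Q_R(z)}u$.
\item If $|f(y)-f(z)|\leq C_f|y-z|^\sigma$ on $\partial\Om\cap Q_R(z)$,
with $0<\sigma\leq1$, and if $0<\beta'<\min\{\beta,\sigma\}$, then
\[
 \sup_{\Om\cap Q_\rho(z)}|H_\Om f-f(z)|
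 \leq C(\mathbf d,\kappa,\sigma,\beta')\,
 (\|f\|_\infty+C_fR^\sigma)(\rho/R)^{\beta'}.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:BHI}
There are $L\geq16$, $C\geq1$ and $\alpha\in(0,1)$, determined by
$\mathbf d,\kappa,M$, for which the following holds. Let $z\in\partial\Om$
and $0<r<R_0/L$. Let $u,v\geq0$ be solutions in $D_{Lr}(z)$ which are
positive at $A=A_r(z)$ and which, on $\Delta_{Lr}(z)$, have zero local
energy boundary values or vanish continuously. Then $u,v>0$ in $D_r(z)$,
and $\varphi=v(A)u/(u(A)v)$ extends continuously to
$\overline\Om\cap B(z,r)$. For $x,y$ in this set,
\[
 C^{-1}\leq\varphi(x)\leq C,\qquad
 |\varphi(x)-\varphi(y)|+\Bigl|\log\frac{\varphi(x)}{\varphi(y)}\Bigr|
 \leq C\Bigl(\frac{|x-y|}r\Bigr)^{\alpha}.
\]
\end{thm}

\subsection{Relation to earlier work}

Coarse ellipticity goes back to Armstrong and Kuusi \cite{AK}. Integrable
coefficients without higher integrability that are coarse elliptic on one
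fixed cube were given in \cite[Section~6]{AADKM}. The only earlier proof of
incomparability known to us is that of \cite[Section~3]{N}. Its weight is a
logarithmically corrected power of the distance to a self-similar Cantor
set. The analysis requires Ahlfors regularity of the Cantor measure, a
bound for its concentration near hyperplanes, upper and lower tube
estimates, and a competitor given by an infinite series.

We keep three ideas from that proof: a weight on the borderline of
integrability, competitors that are constant where the weight is large, and
the comparison of all simplices of a cube with one number. The weight $w_0$
and the divergence argument in (ii) are also Nystr\"om's. There we only
shorten the proof that $w_0\in A_2$, by the elementary half of the
factorization theorem of Jones \cite{Jones}.

Boundary comparison for uniformly elliptic divergence form equations is due
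to Caffarelli, Fabes, Mortola and Salsa \cite{CFMS}, and NTA domains to
Jerison and Kenig \cite{JK}. The proof in \cite{N} follows De Silva and
Savin \cite{DSS}. It combines a Carleson estimate, decay across thin
layers, and an iterated almost-positivity lemma. Hara \cite{H1} gives an
axiomatic treatment along these lines and describes Safonov's earlier use
of growth lemmas for boundary comparison. Chen \cite{Chen} treats Dirichlet
forms on uniform domains by means of Green functions, and needs no exterior
condition.

Our argument modifies the point selection by which the Carleson estimate is
proved in \cite{CFMS}. As in \cite{DSS}, we work with $v-\mu u$, but we let
$\mu$ vary. Varying levels of the quotient also occur in the box argument
of Bass and Burdzy \cite{BB} and in Hara's De Giorgi iteration \cite{H2}.
The zero extension, Harnack chain and oscillation arguments below are
classical, and our treatment of the Dirichlet problem has the same outline
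as in \cite{N}.

\subsection{Outline of the proofs}

Take nested grids of rapidly decreasing mesh $\ell_k$. Our weight equals
$c_k=3^{nk}/(k+1)^2$ at $x$ if $k$ is the first generation at which $x$
misses the middle third of its grid cube. This happens on a set of density
comparable to $3^{-nk}$, whatever the meshes are. Local integrability and
the failure of $A_2$ follow at once.

In \emph{every} grid cube of generation $k$, the weight is at most $c_k$
outside the middle third. Flattening an affine function on the middle third
therefore leaves an energy density of at most $Cc_k$. If a simplex is tiled
by maximal grid cubes, those of generation $k+1$ lie within distance
$C\ell_k$ of its faces. The meshes are still at our disposal, and for
$\ell_k=3^{-k^2}$ the volume of this layer decays much faster than $c_k$
grows.

For boundary comparison, suppose that $v-\mu u$ is positive at a point $x$,
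with $\mu$ large. We can double this value in two ways: by moving $x$ a
distance $C\delta(x)$, or by lowering $\mu$. The first is cheap near the
boundary and the second is cheap away from it. Choosing between them
suitably, we double the value forever while $x$ stays in a fixed ball and
$\mu$ stays positive. This is impossible, since $v$ is bounded.

\subsection{Organization}

Section~\ref{sec:framework} contains definitions and preliminary facts.
Section~\ref{sec:classes} proves Theorem~\ref{thm:classes} and relies only
on Subsection~\ref{sec:coarse}. Theorems~\ref{thm:dirichlet}
and~\ref{thm:BHI} are proved in Sections~\ref{sec:dirichlet}
and~\ref{sec:BHI}.

\section{Coarse constants, interior estimates and energy spaces}
\label{sec:framework}

We recall the coarse constants, and then collect the two tools needed for
the boundary theorems.

\subsection{The coarse constants}\label{sec:coarse}

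A cube $x_0+(0,r)^n$ splits into the $n!$ open simplices
$x_0+\{0<y_{\pi(1)}<\dots<y_{\pi(n)}<r\}$, one for each permutation $\pi$.
We say that these have \emph{scale} $r$. For such a simplex $T$, two
symmetric matrices are defined by
\begin{align*}
 a_Te\cdot e&=\inf\Bigl\{\fint_Ta\nabla h\cdot\nabla h:
       \ h-e\cdot x\in C_0^\infty(T)\Bigr\},\\
 a_{*,T}^{-1}e\cdot e&=\sup_h\fint_T
       (2e\cdot\nabla h-a\nabla h\cdot\nabla h),
\end{align*}
where the supremum is over $h\in C^\infty(T)\cap L^1(T)$ of finite energy.
Passing to energy completions, as in \cite{N}, does not change these
values. Divide a cube $Q$ into $3^{mn}$ equal subcubes, and let $\cT_m(Q)$
consist of their $n!\,3^{mn}$ simplices. Then
\begin{align}
 \Lambda(Q)^{1/2}&=(1-3^{-s})\sum_{m\geq0}3^{-ms}
 \Bigl(\frac1{n!\,3^{mn}}\sum_{T\in\cT_m(Q)}|a_T|^p\Bigr)^{1/(2p)},
 \label{eq:Lambda}\\
 \lambda(Q)^{-1/2}&=(1-3^{-t})\sum_{m\geq0}3^{-mt}
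 \Bigl(\frac1{n!\,3^{mn}}\sum_{T\in\cT_m(Q)}|a_{*,T}^{-1}|^q\Bigr)^{1/(2q)}.
 \label{eq:lambda}
\end{align}
For a scalar field $a=w\Id$ we have
\begin{equation}\label{eq:trivial}
 \essinf_Tw\leq|a_T|\leq\esssup_Tw,\qquad
 \essinf_T\frac1w\leq|a_{*,T}^{-1}|\leq\esssup_T\frac1w.
\end{equation}
In order, these four bounds follow from $\fint_T\nabla h=e$ and Jensen's
inequality, from the choice $h=e\cdot x$, from the choice
$h=e\cdot x/\esssup_Tw$, and from $2e\cdot\xi-w|\xi|^2\leq|e|^2/w$.

\subsection{Interior estimates}

The following is \cite[Theorems~A and~C]{AAKT}, rescaled to an arbitrary
cube.

\begin{prop}\label{prop:AAKT}
Assume \eqref{eq:basic}, \eqref{eq:admissible} and \eqref{eq:UC}. Then
subsolutions are locally bounded above, and there are $\eta>0$ and
$H\geq2$, depending only on $\mathbf d$, with the following property. Let
$Q\Subset D$ be a cube and let $h\geq0$ in $Q$. If $h$ is a supersolution
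in $D$, then
\begin{equation}\label{eq:WH}
 \Bigl(\fint_{\frac58Q}h^\eta\Bigr)^{1/\eta}\leq H\essinf_{\frac12Q}h.
\end{equation}
If $h$ is a solution in $D$, then
\begin{equation}\label{eq:Harnack}
 \esssup_{\frac12Q}h\leq H\essinf_{\frac12Q}h.
\end{equation}
\end{prop}

The functions considered in \cite{AAKT} are the limits of smooth functions
on $Q$ in the norm $(|\fint_Qh|^2+\int_Qa\nabla h\cdot\nabla h)^{1/2}$.
Restrictions of members of $\cF$ are such limits, so the cited theorems
apply to our solutions.

Applying \eqref{eq:Harnack} to $h-\essinf_Qh$ shows that the essential
oscillation of a solution on $\frac12Q$ is at most $1-1/H$ times that on
$Q$. Solutions therefore have locally H\"older continuous representatives,
which we always use. By \eqref{eq:Harnack} they also obey the strong
maximum principle.

\subsection{Compositions}

One lemma supplies all the truncations and test functions that we need.

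\begin{lem}\label{lem:composition}
Let $D$ be open and $f\in\cF_0(D)$. Let $\Psi\colon\R^n\times\R\to\R$ be
Lipschitz, with $\Psi(x,0)=0$, and suppose that $\Psi(x,y)$ is independent
of $x$ for $x$ outside some ball $B$. Then $\Psi(\cdot,f)\in\cF_0(D)$. If
also $\Psi(x,\cdot)=0$ for $x$ outside a compact subset of an open set $V$,
then $\Psi(\cdot,f)\in\cF_0(D\cap V)$.
\end{lem}

\begin{proof}
For the first assertion put $V=\R^n$. Let $f_j\in C_0^\infty(D)$ tend to
$f$ in $\cF$. The function $g_j=\Psi(\cdot,f_j)$ is Lipschitz with compact
support in $D\cap V$. It lies in $\cF_0(D\cap V)$, by mollification and
dominated convergence. Wherever it is differentiable,
$|\xi\cdot\nabla g_j|\leq C(|\xi|\mathbf 1_{\overline B}
+|\xi\cdot\nabla f_j|)$ for all $\xi$. Taking $\xi=a^{1/2}e$ and the
supremum over $|e|=1$ gives $\cE(g_j)\leq C\int_B|a|+C\cE(f_j)$. Thus
$(g_j)$ is bounded in the Hilbert space $\cF_0(D\cap V)$ and tends to
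$\Psi(\cdot,f)$ in $L^2$. Weak compactness completes the proof.
\end{proof}

In particular, if $h$ is a solution in $D$, $\zeta\in C_0^\infty(D)$, and
$S$ is Lipschitz with $S(0)=0$, then
\begin{equation}\label{eq:cutoff}
 \zeta S(h)\in\cF_0(D).
\end{equation}
Indeed, near $\supp\zeta$ the function $h$ is bounded and agrees with a
member of $\cF$, so we may truncate $S$ and take $\Psi=\zeta(x)S(y)$. Note
also that, by density, a solution of finite energy in $D$ may be tested
with any member of $\cF_0(D)$.

\section{Incomparability of the two coefficient classes}\label{sec:classes}

We define the weight, bound $a_T$ on every simplex, and sum over the scales
of a cube. The reverse example comes last. In this section $c$ and $C$
denote positive constants depending only on $n$.

\subsection{A weight outside \texorpdfstring{$A_2$}{A2}}

For $k\geq0$ put $\ell_k=3^{-k^2}$ and $c_k=3^{nk}/(k+1)^2$. Then
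\begin{equation}\label{eq:sequences}
 c_0=1,\qquad 2c_k\leq c_{k+1}\leq3^nc_k,\qquad
 \ell_{k+i}\leq3^{-i^2}\ell_k\quad(i\geq0).
\end{equation}
Let $\cD_k$ be the grid of cubes $\ell_k(z+[0,1)^n)$, $z\in\Z^n$. Define
\[
 G_k=\bigcup_{P\in\cD_k}\tfrac13P,\qquad
 N(x)=\inf\{k\geq0:x\notin G_k\},\qquad w(x)=c_{N(x)},
\]
with $w=1$ where $N=\infty$. Thus $x\in G_k$ means that every coordinate of
$x$, taken modulo one, has the ternary digit $1$ in place $k^2+1$. Clearly
$w\geq1$, and so $w^{-1}\in L^1_\loc$. Since $\ell_k/3$ is an integer
multiple of $\ell_{k+1}$, the grids are nested, and by induction
\begin{equation}\label{eq:nested}
 \{N\geq k\}\text{ is a nonempty union of cubes of }\cD_k.
\end{equation}
The set $\{N\geq k+1\}$ arises on replacing each of these cubes $P$ by
$\frac13P$. This determines the distribution of $w$, and gives the first
lemma.

\begin{lem}\label{lem:notA2}
The weight $w$ is locally integrable and is not in $A_2$.
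\end{lem}

\begin{proof}
Let $P\in\cD_k$ lie in $\{N\geq k\}$. For $i\geq0$, the set $\{N\geq k+i\}$
fills the fraction $3^{-ni}$ of $P$. Hence $N<\infty$ almost everywhere in
$P$, and
\[
 \fint_Pw=(1-3^{-n})\,3^{nk}\sum_{j\geq k}\frac1{(j+1)^2},\qquad
 \fint_Pw^{-1}\geq(1-3^{-n})\frac{(k+1)^2}{3^{nk}}.
\]
The case $k=0$ gives $w\in L^1_\loc$. The sum is at least $1/(k+1)$, so the
product of the two averages is at least $(k+1)/4$, which is unbounded.
\end{proof}

\subsection{The energy of a simplex}

Let $a=w\Id$. The next estimate holds wherever the simplex is placed.

\begin{lem}\label{lem:simplex}
Every simplex $T$ of scale $r$ satisfies
\[
 |a_T|\leq C\Bigl(1+\sum_{k\geq0}c_k\min\{1,\ell_k/r\}\Bigr).
\]
\end{lem}

\begin{proof}
The maximal cubes of $\bigcup_k\cD_k$ contained in the open set $T$
partition $T$. Let $\cW_k$ be the finite family of those in $\cD_k$, and
let $U_k$ be their union. A point of $U_{k+1}$ lies in a cube of $\cD_k$
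that is not contained in $T$. It is therefore within distance
$\sqrt n\,\ell_k$ of one of the $n+1$ faces of $T$, and so
\begin{equation}\label{eq:layer}
 |U_{k+1}|\leq C\min\{1,\ell_k/r\}\,|T|.
\end{equation}

For $P\in\cW_k$ with center $x_P$, choose
$\zeta_P\in C_0^\infty(\operatorname{int}P)$ with $0\leq\zeta_P\leq1$,
$\zeta_P=1$ on $\frac13P$, and $|\nabla\zeta_P|\leq C/\ell_k$. For a unit
vector $e$ and an integer $J\geq0$, put
\[
 h(x)=e\cdot x-\sum_{k\leq J}\sum_{P\in\cW_k}\zeta_P(x)\,e\cdot(x-x_P).
\]
The sum is finite, so $h-e\cdot x\in C_0^\infty(T)$. Let $P\in\cW_k$ with
$k\leq J$. On $\frac13P$ the function $h$ is constant. On
$P\setminus\frac13P$ we have $|\nabla h|\leq C$ and $N\leq k$, hence
$w\leq c_k$. Outside these cubes $\nabla h=e$ almost everywhere. Therefore
\[
 |T|\,a_Te\cdot e\leq\int_Tw|\nabla h|^2
 \leq C\sum_{k\leq J}c_k|U_k|+\sum_{k>J}\int_{U_k}w.
\]
The last sum tends to zero as $J\to\infty$, because $w\in L^1(T)$. Now use
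$|U_0|\leq|T|$, \eqref{eq:layer} and $c_{k+1}\leq3^nc_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:classes}(i)}

By Lemma~\ref{lem:notA2}, only \eqref{eq:UC} remains. Fix an admissible
tuple, so that $0<s<1$, and put
\[
 \Sigma=\sum_{i\geq0}3^{ni-si^2}<\infty.
\]
Let $Q$ be a cube of side $R$ and let $j=\min_QN$. Then $w\geq c_j$ almost
everywhere in $Q$, so \eqref{eq:trivial} and \eqref{eq:lambda} give
$\lambda(Q)\geq c_j$. We claim that
\begin{equation}\label{eq:claim}
 |a_T|\leq C\Sigma\,3^{ms}c_j\qquad\text{for }T\in\cT_m(Q),\ m\geq0.
\end{equation}

If $N\leq j+1$ on $Q$, then $w\leq3^nc_j$ on $Q$, and \eqref{eq:trivial}
gives the claim. Otherwise $Q$ contains points $x,y$ with $N(x)\geq j+2$
and $N(y)=j$. Let $P\in\cD_{j+1}$ contain $x$. Then $x\in\frac13P$, whereas
$y\notin P$ by \eqref{eq:nested}. Hence $R\geq\ell_{j+1}/3$. Apply
Lemma~\ref{lem:simplex} with $r=3^{-m}R$. By \eqref{eq:sequences}, the
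terms with $k\leq j$ add up to at most $2c_j$, and for $k=j+1+i$, $i\geq0$,
\[
 c_k\min\{1,\ell_k/r\}\leq c_k(\ell_k/r)^s
 \leq3^{n(i+1)}c_j\,3^{s(1+m-i^2)}.
\]
Summing over $i$ proves \eqref{eq:claim}.

Inserting \eqref{eq:claim} in \eqref{eq:Lambda}, we obtain
\[
 \Lambda(Q)\leq C\Sigma c_j\Bigl(\frac{1-3^{-s}}{1-3^{-s/2}}\Bigr)^2
 \leq4C\Sigma c_j\leq4C\Sigma\,\lambda(Q).
\]
Thus \eqref{eq:UC} holds with $K=4C\Sigma$, which depends only on $n$ and
$s$. \qed

\begin{rem}\label{rem:uniform}
Given $s$, one may instead take $\ell_k=3^{-bk}$ with an integer
$b\geq(n+1)/s$. The only change in the proof is that $i^2$ becomes $bi$.
Then $\Sigma\leq\sum_i3^{-i}=3/2$, and $K$ depends only on $n$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:classes}(ii)}

The function $g_z(x)=|x-z|^{-2}$ satisfies $\fint_Qg_z\leq C\inf_Qg_z$ on
every cube $Q$. To see this, let $d=\sup_{x\in Q}|x-z|$, so that
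$\inf_Qg_z=d^{-2}$. If $d\geq2\diam Q$, then $g_z\leq4d^{-2}$ on $Q$. If
not, then $\int_Qg_z\leq\int_{B(z,d)}g_z=Cd^{n-2}\leq C|Q|d^{-2}$, since
$n\geq3$. As $w_0=g_{e_1}/g_0$, it follows that
\[
 \fint_Qw_0\,\fint_Qw_0^{-1}\leq
 \frac{\fint_Qg_{e_1}}{\inf_Qg_0}\cdot\frac{\fint_Qg_0}{\inf_Qg_{e_1}}
 \leq C.
\]
So $w_0\in A_2$.

Now let $a=w_0\Id$ and $Q=(-1,2)^n$, and let $m$ be large. On a simplex of
$\cT_m(Q)$ whose closure contains $e_1$ we have $w_0\geq c\,9^m$. On one
whose closure contains $0$ we have $w_0^{-1}\geq c\,9^m$. By
\eqref{eq:trivial}, the $m$th terms of the series in \eqref{eq:Lambda} and
\eqref{eq:lambda} are at least
\[
 c\,3^{m(1-s-n/(2p))}\qquad\text{and}\qquad c\,3^{m(1-t-n/(2q))}.
\]
The two coefficients of $m$ have sum $\theta+1-\frac12(\frac1p+\frac1q)>0$.
One of them is positive, so one series diverges. The last sentence of the
theorem follows from (i) and (ii). \qed

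\section{Boundary decay and the continuous Dirichlet problem}
\label{sec:dirichlet}

From now on, $a$ and $\Om$ are as in Theorems~\ref{thm:dirichlet}
and~\ref{thm:BHI}. Constants depend only on $\mathbf d,\kappa,M$ unless we
say otherwise.

\subsection{Boundary decay}

The following lemma treats both kinds of boundary condition together.

\begin{lem}\label{lem:decay}
Let $Q=Q_R(z)$ with $z\in\partial\Om$ and $R<R_0$, and let $h$ be a
solution in $\Om\cap Q$. Assume one of the following.
\begin{itemize}
\item[(a)] $\limsup_{x\to y}h(x)\leq0$ for every $y\in\partial\Om\cap Q$.
\item[(b)] For every open $V\Subset Q$, the function $h$ has finite energy
in $\Om\cap V$, and $h^+$ agrees there with a member of $\cF_0(\Om)$.
\end{itemize}
Then $h^+$ is bounded on $\Om\cap\rho Q$ for each $\rho<1$, and, with
$\beta=\beta(\mathbf d,\kappa)>0$,
\begin{equation}\label{eq:decay}
 \sup_{\Om\cap2^{-k}Q}h^+\leq2^{-k\beta}\sup_{\Om\cap Q}h^+,
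 \qquad k=0,1,2,\dots
\end{equation}
In particular, $h^+(x)\to0$ as $x\to z$.
\end{lem}

\begin{proof}
Let $\eps>0$, and let $f$ be $(h-\eps)^+$ extended by zero to $Q$. We first
show that $f$ is a subsolution in $Q$.

Given an open $V\Subset Q$, there is an open $D\subset\Om$ such that $h$
has finite energy in $D\cap V$ and $f$ agrees in $V$ with a member of
$\cF_0(D)$. In case (b), take $D=\Om$ and use Lemma~\ref{lem:composition}.
In case (a), the set $\{x\in\Om\cap\overline V:h(x)\geq\eps\}$ is compact.
Take a neighborhood $D\Subset\Om\cap Q$ of it, and use \eqref{eq:cutoff}
with $\zeta=1$ on this set. In particular, $f\in\cF_\loc(Q)$.

Let $0\leq\phi\in C_0^\infty(V)$. By Lemma~\ref{lem:composition},
$\psi_j=\phi\min\{jf,1\}$ lies in $\cF_0(D\cap V)$, so it is a test
function for $h$. Almost everywhere, $\nabla\psi_j=\nabla f=0$ on $\{f=0\}$
and $\nabla h=\nabla f$ on $\{f>0\}$. Hence
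\[
 0=\int a\nabla f\cdot\nabla\psi_j
 \geq\int\min\{jf,1\}\,a\nabla f\cdot\nabla\phi
 \longrightarrow\int a\nabla f\cdot\nabla\phi\qquad(j\to\infty).
\]
So $f$ is a subsolution in $Q$. It is locally bounded by
Proposition~\ref{prop:AAKT}.

Let $Q'=\rho Q$ with $\rho<1$, and let $b=\esssup_{Q'}f$. By the exterior
corkscrew condition, the supersolution $b-f$ equals $b$ on at least a
fraction $c_e=c_e(n,\kappa)>0$ of $\frac58Q'$. Thus \eqref{eq:WH} gives
$\esssup_{\frac12Q'}f\leq2^{-\beta}b$, where
$2^{-\beta}=1-c_e^{1/\eta}/H$. Letting $\eps\to0$ and $\rho\to1$ proves
\eqref{eq:decay} for $k=1$, and the general case follows by iteration. For
the last assertion, apply \eqref{eq:decay} in $\frac12Q$.
\end{proof}

A nonnegative solution with zero local energy boundary values satisfies
(b) in small cubes about each point of the boundary portion in question. It
therefore vanishes continuously on that portion.

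\subsection{Proof of Theorem~\ref{thm:dirichlet}}

Interior continuity was shown in Section~\ref{sec:framework}, and (i)
follows from \eqref{eq:decay}. By the strong maximum principle, a solution
in $C(\overline\Om)$ takes its extreme values on $\partial\Om$. This gives
uniqueness. Once existence is known, it also gives the stated properties of
$H_\Om$, and the Riesz representation theorem gives $\omega^x$.

Let $F\in C_0^\infty(\R^n)$, and minimize $\cE$ over $F+\cF_0(\Om)$. The
truncation $S$ at the levels $\pm\|F\|_\infty$ does not increase the
energy. It preserves this class, by Lemma~\ref{lem:composition} with
$\Psi=S(F(x)+y)-F(x)$. As $\Om$ is bounded, there is thus a minimizing
sequence bounded in $\cF$. A weak limit point $u$ is a minimizer, and hence
a solution in $\Om$.

Let $z\in\partial\Om$ and $b>F(z)$. Near $z$, the function $(u-b)^+$ equals
$\Psi(\cdot,u-F)\in\cF_0(\Om)$, where now
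$\Psi=(F(x)+y-b)^+-(F(x)-b)^+$. Case (b) of Lemma~\ref{lem:decay} gives
$\limsup_{x\to z}u(x)\leq b$. The same applies to $-u$ and $-F$. Hence
$u\in C(\overline\Om)$ with boundary values $F$.

Given $f\in C(\partial\Om)$, choose $F_j\in C_0^\infty(\R^n)$ tending to
$f$ uniformly on $\partial\Om$. By the maximum principle, the corresponding
solutions $u_j$ converge uniformly on $\overline\Om$ to some $u$. Let
$\zeta\in C_0^\infty(\Om)$ and $h=u_j-u_k$. By \eqref{eq:cutoff} we may
test with $\zeta^2h$, which gives
\[
 \cE(\zeta h)=\int h^2\,a\nabla\zeta\cdot\nabla\zeta.
\]
So $\zeta u_j\to\zeta u$ in $\cF$, and $u$ is a solution with boundary
values $f$.

For (ii), let $X_j$ and $Y_j$ be the suprema of $|u-f(z)|$ over
$\Om\cap Q_{2^{-j}R}(z)$ and over $\partial\Om\cap Q_{2^{-j}R}(z)$,
respectively. Case (a) of Lemma~\ref{lem:decay}, applied to
$\pm(u-f(z))-Y_j$, gives $X_{j+1}\leq2^{-\beta}X_j+Y_j$. Since
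$X_0\leq2\|f\|_\infty$ and $Y_j\leq\sqrt n\,C_f(2^{-j}R)^\sigma$, iterating
this inequality proves (ii). \qed

\section{Boundary Harnack and regularity of quotients}\label{sec:BHI}

We derive the usual power bounds from Harnack chains, prove the comparison
estimate, and iterate it. Put $L_0=10M$.

\subsection{Harnack chains}

The next lemma is the only place where the curves in the NTA condition are
used.

\begin{lem}\label{lem:chain}
There is $\nu\geq1$ with the following property. Let $z\in\partial\Om$,
$0<r<R_0/L_0$, $A=A_r(z)$ and $d(x)=\delta(x)/(4r)$. Every solution
$u\geq0$ in $D_{L_0r}(z)$ satisfies
\[
 d(x)^\nu u(A)\leq u(x)\leq d(x)^{-\nu}u(A),\qquad x\in D_{2r}(z).
\]
\end{lem}

\begin{proof}
Join $x$ to $A$ by a curve $\gamma$ as in the NTA condition, of length
$\ell\leq3Mr$. On its first half,
\[
 \delta(\gamma(\tau))\geq\max\{\delta(x)-\tau,\tau/M\}
 \geq(\delta(x)+\tau)/(3M).
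\]
The analogous bound holds from the other end, where
$\delta(A)\geq\kappa r$. Since $d(x)<1/2$, we get
$I:=\int_0^\ell d\tau/\delta(\gamma(\tau))\leq C\log(1/d(x))$.

Each point $y$ of $\gamma$ has $\delta(y)\leq|y-z|<5Mr$, so
$B(y,\delta(y))\subset D_{L_0r}(z)$. By \eqref{eq:Harnack}, $u$ changes by
a factor of at most $H$ along an arc of length at most
$\delta(y)/(5\sqrt n)$ starting at $y$. An arc of exactly this length
contributes at least $1/(10\sqrt n)$ to $I$. Hence at most
$1+10\sqrt n\,I\leq C\log(1/d(x))$ such arcs lead from $x$ to $A$.
\end{proof}

\subsection{The doubling argument}

We now combine Lemmas~\ref{lem:decay} and~\ref{lem:chain}.

\begin{prop}\label{prop:comparison}
Let $z,r,A$ be as in Lemma~\ref{lem:chain}. Let $u,v\geq0$ be solutions in
$D_{L_0r}(z)$ that vanish continuously on $\Delta_{L_0r}(z)$, with
$u(A)=v(A)=1$. Then $v\leq C_0u$ in $D_r(z)$, where
$C_0=C_0(\mathbf d,\kappa,M)$.
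\end{prop}

\begin{proof}
Fix an integer $k>1/\beta$ and put $\Gamma=1+2^{k+1}\sqrt n$. Let
$h=v-\mu u$ with $\mu\in\R$. If $x\in\Om$,
$B(x,\Gamma\delta(x))\subset B(z,2r)$ and $h(x)>0$, then
\begin{equation}\label{eq:double}
 h(x')\geq2h(x)\quad\text{for some }x'\in D_{\Gamma\delta(x)}(x).
\end{equation}
This follows from \eqref{eq:decay} with $Q=Q_{2^{k+1}\delta(x)}(y)$, where
$y$ is a boundary point nearest to $x$. Set
\[
 \eps=\frac{1-2^{-1/(2\nu)}}{8\Gamma},\qquad E=\eps^{-\nu},\qquad
 C_0=4E^4.
\]

Suppose that $v(x_0)>C_0u(x_0)$ for some $x_0\in D_r(z)$, and let
$\mu_0=C_0$. We construct points $x_j\in D_{2r}(z)$ and numbers $\mu_j>0$
such that
\[
 m_j:=v(x_j)-\mu_ju(x_j)\quad\text{satisfies}\quad m_{j+1}\geq2m_j>0.
\]
Then $v(x_j)\geq2^jm_0\to\infty$. This is a contradiction, because $v$ is
continuous on the closure of $D_{2r}(z)$. Assume that the construction has
reached the index $j$, and put
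\[
 \rho_j=\eps\min\{m_j,1/m_j\}^{1/(2\nu)}.
\]

\emph{Case 1: $d(x_j)\leq\rho_j$. We move the point.} Here
$\Gamma\delta(x_j)\leq4\Gamma r\rho_j$. Since the $m_i$ at least double at
each step, summing separately over $m_i\leq1$ and $m_i>1$ gives
\[
 \sum_{i\leq j}4\Gamma r\rho_i
 \leq\frac{8\Gamma r\eps}{1-2^{-1/(2\nu)}}=r.
\]
A move at an earlier step $i$ had length at most $4\Gamma r\rho_i$. Hence
$B(x_j,\Gamma\delta(x_j))\subset B(x_0,r)\subset B(z,2r)$. Keep
$\mu_{j+1}=\mu_j$, and let $x_{j+1}$ be the point given by
\eqref{eq:double}.

\emph{Case 2: $d(x_j)>\rho_j$. We lower the level.} Keep $x_{j+1}=x_j$, and
put $\mu_{j+1}=\mu_j-m_j/u(x_j)$. Then $m_{j+1}=2m_j$, and we must check
that $\mu_{j+1}>0$. By Lemma~\ref{lem:chain}, both $v(x_j)$ and $1/u(x_j)$
are at most
\[
 \rho_j^{-\nu}=E\max\{m_j,1/m_j\}^{1/2}.
\]
Since $m_j\leq v(x_j)$ and $E\geq1$, this implies
\[
 m_j\leq E^2,\qquad
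 \frac{m_j}{u(x_j)}\leq Em_j^{1/2}\max\{m_j,1\}\leq E^3m_j^{1/2}.
\]
Likewise, any earlier step $i$ lowered the level by at most $E^3m_i^{1/2}$,
and $m_i\leq2^{i-j}E^2$. Therefore
$\mu_0-\mu_{j+1}\leq E^4\sum_{i\geq0}2^{-i/2}<4E^4=\mu_0$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:BHI}}

Take $L=3L_0$. As noted after Lemma~\ref{lem:decay}, $u$ and $v$ vanish
continuously on $\Delta_{Lr}(z)$ under either hypothesis. By
Lemma~\ref{lem:chain} at radius $3r$, they are positive in $D_{3r}(z)$.
Apply Proposition~\ref{prop:comparison} at radius $3r$, after normalizing,
to $(u,v)$ and to $(v,u)$. Since $\varphi(A)=1$, we obtain
\begin{equation}\label{eq:bounds}
 C_0^{-2}\leq\varphi\leq C_0^2\qquad\text{in }D_{3r}(z).
\end{equation}

Put $L_1=4\sqrt n\,L_0$ and $C_1=\max\{H,C_0\}^2$. Let $x\in D_r(z)$ and
$0<L_1\rho\leq2r$, so that $D_{L_1\rho}(x)\subset D_{3r}(z)$. If
$b<\inf_{D_{L_1\rho}(x)}\varphi$, then $\varphi-b$ is a quotient of two
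positive solutions in $D_{L_1\rho}(x)$ that vanish continuously on
$\Delta_{L_1\rho}(x)$. Consequently
\[
 \sup_{D_\rho(x)}(\varphi-b)\leq C_1\inf_{D_\rho(x)}(\varphi-b).
\]
Indeed, if $\delta(x)>2\sqrt n\,\rho$, use \eqref{eq:Harnack} in
$Q_{2\rho}(x)$. Otherwise use Proposition~\ref{prop:comparison} with radius
$3\sqrt n\,\rho$ at a boundary point nearest to $x$. Letting $b$ increase
to the infimum gives
\[
 \osc_{D_\rho(x)}\varphi\leq(1-1/C_1)\osc_{D_{L_1\rho}(x)}\varphi.
\]
By iteration and \eqref{eq:bounds}, there is $\alpha\in(0,1)$ with
$\osc_{D_\rho(x)}\varphi\leq C(\rho/r)^\alpha$ for $0<\rho\leq2r$. This is
the H\"older estimate for $\varphi$ in $D_r(z)$, and it extends by
continuity to $\overline\Om\cap B(z,r)$. The estimate for $\log\varphi$
follows from it and \eqref{eq:bounds}. \qed

\begin{thebibliography}{99}

\bibitem{AADKM} S. Armstrong, B. Avelin, C. De Filippis, T. Kuusi and
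G. Mingione, \emph{Coarse-grained ellipticity and De Giorgi--Nash--Moser
theory}, arXiv:2601.05690.

\bibitem{AAKT} S. Armstrong, B. Avelin, T. Kuusi and A. Turpeinen,
\emph{Coarse ellipticity and De Giorgi--Nash--Moser theory in the optimal
range}, arXiv:2610.11879.

\bibitem{AK} S. Armstrong and T. Kuusi, \emph{Renormalization group and
elliptic homogenization in high contrast}, arXiv:2405.10732.

\bibitem{BB} R. F. Bass and K. Burdzy, \emph{A boundary Harnack principle
in twisted H\"older domains}, Ann. of Math. \textbf{134} (1991), 253--276.

\bibitem{CFMS} L. Caffarelli, E. Fabes, S. Mortola and S. Salsa,
\emph{Boundary behavior of nonnegative solutions of elliptic operators in
divergence form}, Indiana Univ. Math. J. \textbf{30} (1981), 621--640.

\bibitem{Chen} A. Chen, \emph{Boundary Harnack principle on uniform
domains}, arXiv:2402.03571.

\bibitem{DSS} D. De Silva and O. Savin, \emph{A short proof of boundary
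Harnack inequality}, arXiv:1909.00062.

\bibitem{FJK} E. Fabes, D. Jerison and C. Kenig, \emph{Boundary behavior of
solutions to degenerate elliptic equations}, Conference on harmonic
analysis in honor of Antoni Zygmund, Wadsworth, 1983, 577--589.

\bibitem{FKS} E. Fabes, C. Kenig and R. Serapioni, \emph{The local
regularity of solutions of degenerate elliptic equations}, Comm. Partial
Differential Equations \textbf{7} (1982), 77--116.

\bibitem{H1} T. Hara, \emph{Boundary Harnack principle for abstract
supersolutions on uniform domains}, arXiv:2611.01586.

\bibitem{H2} T. Hara, \emph{Boundary Harnack principle for $p$-harmonic
functions on uniform domains}, arXiv:2612.00618.

\bibitem{JK} D. Jerison and C. Kenig, \emph{Boundary behavior of harmonic
functions in non-tangentially accessible domains}, Adv. Math. \textbf{46}
(1982), 80--147.

\bibitem{Jones} P. W. Jones, \emph{Factorization of $A_p$ weights}, Ann. of
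Math. \textbf{111} (1980), 511--530.

\bibitem{N} K. Nystr\"om, \emph{Uniform coarse ellipticity, $A_2$ weights,
and boundary regularity}, arXiv:2610.31463.

\end{thebibliography}

\end{document}
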